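\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\te}{\mathsf{e}}
\newcommand{\om}{\mathrm{om}}
\newcommand{\inc}{\mathrm{inc}}

\title[Sharp exponents for the Frobenius and factor universality problems]
{Sharp exponents for the Frobenius and factor universality problems
of a finite set of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
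Let $L$ be a finite set of words over a fixed alphabet with $\sigma\ge2$ letters.
We determine the worst-case growth of two quantities: the length of the longest words outside $L^*$, when $L^*$ is cofinite, and the length of the shortest words that are not factors of $L^*$, when there are any.
In terms of the total length $N$ of the words in $L$, both are $2^{(1+o(1))\sqrt N}$; the earlier bounds were $2^{\Omega(N^{1/5})}$ and $2^{\O(N)}$.
In terms of the maximum length $k$, both are $(2\sigma)^{(1+o(1))k}$.
More generally, for sets of at most $m\le\sigma^k$ words, both are $m\cdot2^{\min(m,k)+o(k)}$.
Cofiniteness and factor universality of $L^*$ can be decided in time $2^{(1+o(1))\sqrt N}$, and the constant in this exponent is optimal under the Strong Exponential Time Hypothesis.
The lower bounds come from a single construction, which passes through an auxiliary model of \emph{delay automata}.
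The upper bound rests on the critical factorization theorem.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $L$ of words over an alphabet $\Sigma$ generates the monoid $L^*$ of all concatenations of its elements.
There are two classical senses in which this monoid can be nearly all of $\Sigma^*$: it may miss only finitely many words, or it may contain every word as a factor.
Each gives a decision problem and an extremal question about lengths.
We find the exact leading term of the exponent for both extremal questions.

We write $\norm{L}_1$ for the total length and $\norm{L}_\infty$ for the largest length of the words in $L$.
The letters $N$, $k$, and $m$ stand for $\norm{L}_1$, $\norm{L}_\infty$, and $|L|$, or for upper bounds on them.
The alphabet is fixed, has $\sigma\ge2$ letters, and contains $0$ and $1$.

\subsection{Frobenius monoid problem}

Kao, Shallit, and Xu \cite{KSX} carried the coin problem of Frobenius over from integers to words.

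\begin{problem}[Frobenius monoid problem]\label{pbm:frob}
Decide, for a list of words $L$, whether $\Sigma^*\setminus L^*$ is finite.
\end{problem}

When this set is finite and non-empty, let $\om(L)$ be the length of its longest words, the longest \emph{omitted} words.
It is shown in \cite{KSX} that $\om(L)=\O((2\sigma)^k)$, and that binary sets with exponentially many words reach $\Omega(k^22^{k/2})$; see also \cite{Xu}.
The same paper gives sets for which the minimal DFA of $L^*$ has $2^{\Omega(\sqrt N)}$ states, against an upper bound of $2^{N-m+1}$.

Mika and Szyku{\l}a \cite{MS} proved that Problem~\ref{pbm:frob} is PSPACE-complete.
Their reduction yields sets for which $\om(L)$ is $2^{\Omega(N^{1/5})}$ and $2^{\Omega(m^{1/4})}$.
They also gave the upper bound $\O(m2^k)$, which in terms of $N$ alone is still exponential.

\subsection{Factor universality problem}

A word is \emph{completable} if it is a factor of a word from $L^*$, and $L$ is \emph{complete} if all words are completable.

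\begin{problem}[Factor universality problem]\label{pbm:fu}
Decide whether a list of words $L$ is complete.
\end{problem}

When $L$ is not complete, let $\inc(L)$ be the length of the shortest incompletable words.
Restivo \cite{Restivo} conjectured that $\inc(L)\le2k^2$.
Quadratic counterexamples came first (see \cite{GP}).
Then Mika and Szyku{\l}a \cite{MS} showed that Problem~\ref{pbm:fu} is PSPACE-complete and that $\inc(L)$ can reach $\frac k4 2^{k/4}$ and $2^{\Omega(N^{1/5})}$, again with the upper bound $\O(m2^k)$.
We know of no later improvement for arbitrary sets.
Codes behave differently: Kiefer and Mascle \cite{KM} proved a bound polynomial in $N$ for them, and Chandelkar and Chadha \cite{CC} recently obtained $4k^2-3k$.
For the analogous question on arbitrary nondeterministic automata, see Ryzhikov \cite{Ryzhikov}.

\subsection{Contribution}

Put $\om(L)=1$ or $\inc(L)=1$ whenever the quantity has not been defined above.

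\begin{theorem}\label{thm:lengths}
Let $\lambda$ be either $\om$ or $\inc$. For all $N,k\ge2$ and $1\le m\le\sigma^k$,
\begin{align}
\max\{\lambda(L) : \norm{L}_1\le N\} &= 2^{\sqrt N\pm\O(N^{1/3}\log N)},\label{eq:N}\\
\max\{\lambda(L) : \norm{L}_\infty\le k\} &= (2\sigma)^{k\pm\O(k^{4/5}\log k)},\label{eq:k}\\
\max\{\lambda(L) : |L|\le m,\ \norm{L}_\infty\le k\} &= m\cdot2^{\min(m,k)\pm\O(k^{4/5}\log k)}.\label{eq:mk}
\end{align}
The implied constants depend only on $\sigma$.
\end{theorem}

In \eqref{eq:N}, both directions are new.
Formulas \eqref{eq:k} and \eqref{eq:mk} show that the upper bound of \cite{KSX}, and that of \cite{MS} in the whole range $k\le m\le\sigma^k$, are tight up to a factor $2^{o(k)}$.
We do not claim that the error terms are optimal.

The Strong Exponential Time Hypothesis (SETH) \cite{IP} says that there is no $\epsilon>0$ such that, for every $\kappa$, satisfiability of $\kappa$-CNF formulas with $v$ variables is decidable in time $\O(2^{(1-\epsilon)v})$.

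\begin{theorem}\label{thm:time}
Problems~\ref{pbm:frob} and~\ref{pbm:fu} can be solved in time $2^{\sqrt N+\O(N^{1/3}\log N)}$, and also in time $N^{\O(m)}$.
If either of them can be solved in time $\O(2^{(1-\epsilon)\sqrt N})$ for some $\epsilon>0$, then SETH is false.
\end{theorem}

The same upper bounds hold for the number of states of the minimal DFA of $L^*$.

For the lower bounds, we keep $n$ bits of memory using about $n$ words of length about $n$, and we do everything else at a negligible cost.
Section~\ref{sec:delay} isolates the kind of memory that is this cheap.
Sections~\ref{sec:frob} and~\ref{sec:fu} turn it into lists of words, and Section~\ref{sec:lower} chooses the parameters.
The upper bounds, in Section~\ref{sec:upper}, can be read independently.

Several ingredients have earlier sources.
Representing states by offsets in a block, punishing errors by a state that persists, and using monotone counters are ideas of \cite{MS}.
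Words of the shape $1^i01^j$ serve as memory in the state complexity example of \cite{KSX}, and de Bruijn-type sequences underlie the long omitted words there.
Letting an NFA accept the faulty records of a computation is the method of \cite{MeyerStockmeyer}.
Critical factorizations are classically used to bound the number of disjoint interpretations of a word in a finite set \cite[Chapter~8]{Lothaire}, and our upper bound uses them in a similar way.

\section{Preliminaries}

Logarithms are binary, and $\varepsilon$ is the empty word.
We may and do assume that $\varepsilon\notin L$.
The \emph{positions} of a word $w$ are $0,\ldots,|w|$; they lie between the letters, and $w[i,j]$ is the factor between positions $i$ and $j$.
The same notation applies to right-infinite words.
A word \emph{avoids} a language $Z$ if it has no factor in $Z$, and $Z$ is \emph{unavoidable} if only finitely many words avoid it.
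A word with some property is \emph{minimal} if none of its proper factors has the property.

Our NFAs may have several initial states and have no $\varepsilon$-transitions.
We write $\delta(I,w)$ for the set of states reached from a set $I$, or from a single state, by a word $w$.

\section{Delay automata}\label{sec:delay}

A delay automaton is a small NFA with one long and very simple chain of states attached.

\begin{definition}
A \emph{delay automaton of type $(n,S,E)$} is an NFA over $\{0,1\}$ with $n\ge1$ \emph{delay states} $d_0,\ldots,d_{n-1}$ and $S$ \emph{control states}, one of which is named $d_n$, such that:
\begin{itemize}
\item $\delta(d_u,0)=\{d_u\}$ and $\delta(d_u,1)=\{d_{u+1}\}$ for $0\le u<n$;
\item at most $E$ transitions leave control states, and each leads to a control state or to $d_0$;
\item all initial and final states are control states.
\end{itemize}
\end{definition}

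Thus the chain from $d_0$ to $d_n$ reads exactly the words of $(0^*1)^n$.

\subsection{Tables}

Let $q\ge2$ and $n=q^2+q-1$.
Let $\Gamma$ consist of the four \emph{digits} $D=\{0,1\}^2$ and two \emph{separators} $\diamond$ and $\bullet$.
A \emph{row} is a word from $(D^q\diamond)^{q-1}D^q\bullet$.
It has $q$ \emph{groups} of $q$ digits, and its length is $n+1$.
A \emph{table} is the letter $\bullet$ followed by one or more rows.

A \emph{specification} consists of sets $X,Y\subseteq D$ and regular languages $U,V\subseteq\Gamma^*$.
A table is \emph{correct} if it avoids $U\cup X\Gamma^nY$.
The second part of this condition says that a digit from $Y$ never stands in the place where the preceding row has a digit from $X$.
A table is \emph{successful} if it is correct and does not belong to $V$.

\begin{lemma}\label{lem:tables}
Let $U$ and $V$ be given by NFAs with at most $S$ states and $E$ transitions, where $q\le S\le E$.
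One can construct in polynomial time delay automata $\cD_1,\cD_2$ of type $(n,\O(S),\O(E))$ with the following properties.
\begin{enumerate}
\item The language of $\cD_1$ is unavoidable if and only if there are finitely many correct tables.
If some correct table has $T$ rows, then a word longer than $T$ avoids this language.
\item $\cD_2$ rejects some word if and only if there is a successful table.
If all successful tables have at least $T$ rows, then all rejected words are longer than $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0$ consist of the following words:
$q+1$ digits;
two separators with fewer than $q$ digits and nothing else between them;
words with $q$ letters $\diamond$ and no $\bullet$;
and two letters $\bullet$ with fewer than $q-1$ letters $\diamond$ between them.
This language has an NFA with $\O(q)$ states and transitions.
A word from $\bullet\Gamma^*\bullet$ avoids $U_0$ exactly when it is a table.
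Moreover, a word that avoids $U_0$ and contains no $\bullet$ has length at most $n$.

Let $\beta$ be a morphism mapping the six letters of $\Gamma$ to $1,01,\ldots,0^51$, and put
\[ Z=\{0^6\}\ \cup\ 1\beta(U_0\cup U)\ \cup\ 1\beta(X)(0^*1)^n\beta(Y). \]
In a word $1\beta(x)$, every $1$ is followed by a boundary of the encoding.
Hence $1\beta(x)$ avoids $Z$ if and only if $x$ avoids $U_0\cup U\cup X\Gamma^nY$.
Every word of length at least six avoiding $0^6$ has the form $0^i1\beta(x)0^j$ with $i,j\le5$.
So arbitrarily long words avoid $Z$ exactly when there are arbitrarily long correct tables, and (1) holds if $\cD_1$ accepts $Z$.

Let $\cD_2$ accept the words that have a factor in $Z$, or lie in $1\beta(V)$, or lie outside $1\beta(\bullet\Gamma^*\bullet)$.
It rejects precisely the words $1\beta(x)$ for successful tables $x$, which gives (2).

To apply $\beta$ to an NFA, we give every state its own chain of five transitions labeled $0$.
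This multiplies the size by a constant.
The part $(0^*1)^n$ of $Z$ is read by the delay states, and the remaining operations are a fixed number of unions and of concatenations with fixed languages.
\end{proof}

\subsection{Counting}

\begin{proposition}\label{pro:counters}
For $q\ge2$ and $n=q^2+q-1$, there are delay automata $\cD_1,\cD_2$ of type $(n,\O(q),\O(q))$ such that:
\begin{enumerate}
\item the language of $\cD_1$ is unavoidable, but a word of length at least $2^{q^2}$ avoids it;
\item $\cD_2$ rejects some word, but accepts all words shorter than $2^{q^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first and the second components of the digits of a row spell two binary numbers, its \emph{input} and its \emph{output}, least significant bit first.
The output equals the input plus one exactly when the digits form a word from
\[ (1,0)^*\,(0,1)\,\{(0,0),(1,1)\}^*. \]
Let $U$ forbid any other sequence of digits between consecutive letters $\bullet$.
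This takes an NFA of constant size.

For (1), let $X$ be the digits with second component $1$, let $Y$ be those with first component $0$, and let $V=\emptyset$.
In a correct table, every input is at least the preceding output.
So the inputs strictly increase, and there are finitely many correct tables.
The table with inputs $0,1,\ldots,2^{q^2}-2$ is correct and has $2^{q^2}-1$ rows.

For (2), let $X$ be the digits with second component $0$, and let $Y$ be those with first component $1$.
Now every input is at most the preceding output.
Let $V$ say that the first input is not $0$ or the last output is not $2^{q^2}-1$; this also takes an NFA of constant size.
The table above is successful, and no successful table has fewer rows.
In both cases, Lemma~\ref{lem:tables} finishes the proof.
\end{proof}

\subsection{Satisfiability}

The next proposition is needed only for the lower bound on time.

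\begin{proposition}\label{pro:sat}
Fix $\kappa$ and $c$.
From a $\kappa$-CNF formula with $v$ variables and at most $cv$ clauses, one can construct in polynomial time delay automata $\cD_1,\cD_2$ of type $(v+\O(\sqrt v),\O(\sqrt v\log v),\O(v\log^2v))$ such that the following are equivalent:
the formula is satisfiable; the language of $\cD_1$ is not unavoidable; $\cD_2$ rejects some word.
\end{proposition}

\begin{proof}
Let $q=\lceil\sqrt v\rceil+1$.
By repeating literals and clauses, assume that every clause has $2^{e_1}=\O(1)$ literals and that there are $2^{e_2}=\O(v)$ clauses.
Let $e_3$ be least with $2^{e_3}>q^2$.
We may assume that $v$ is large enough to have $e_1+e_2+e_3\le q$.

Assign to the variables distinct places of a row outside the first group.
The first components of the digits of a row then give a valuation.
The second components of the first $e_1+e_2+e_3$ digits spell two numbers, $i<2^{e_1}$ and $j<2^{e_2+e_3}$, least significant bit first.
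The \emph{target} of the row is literal number $i$ of clause number $j\bmod2^{e_2}$.
Its \emph{code} is a string of $\O(\log v)$ bits listing the group of its variable, the place in that group, and the value that makes the literal true.
A digit outside the first group is \emph{marked} if its second component is $1$.
Its code lists its group, its place in the group, and its first component.

Let $X$ and $Y$ be the digits with first component $1$ and $0$, respectively.
Let $V$ say that $j\ne0$ in the first row or $j\ne2^{e_2+e_3}-1$ in the last row.
Let $U$ forbid, in a table:
\begin{enumerate}
\item[(a)] a row without a marked digit;
\item[(b)] two consecutive rows between which $j$ does not grow by one modulo $2^{e_2+e_3}$;
\item[(c)] a marked digit whose code differs from that of the target of its row.
\end{enumerate}
For $V$, (a), and (b), polylogarithmically many states suffice; for (b), the NFA guesses which bit of the new $j$ is wrong.
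For (c), the NFA guesses one of the $\O(\log v)$ bits of the code and a value.
After a letter $\bullet$, it first checks that the target has this value in this bit.
That is a condition on $e=e_1+e_2$ bits.
Every subset of $\{0,1\}^e$ has an NFA with $\O(2^{e/2})=\O(\sqrt v)$ states: in the first half of the word the state is the prefix already read, and in the second half it is the suffix still to be read.
The NFA then checks that some marked digit of the row has the opposite value in this bit.
For that it counts either the groups or the places in a group, using $\O(q)$ states.
Altogether there are $\O(\sqrt v\log v)$ states, and hence $\O(v\log^2v)$ transitions.

If the formula is satisfiable, write one satisfying valuation in all rows, let $j$ run from $0$, and in each row choose and mark a true literal.
This gives arbitrarily long correct tables, among them a successful one.
Conversely, a successful table, like any long enough correct table, has at least $2^{e_2+e_3}$ rows.
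It thus contains more than $q^2$ disjoint runs of $2^{e_2}$ consecutive rows.
From one row to the next, a first component never drops from $1$ to $0$, so the valuation changes at most $q^2$ times.
It is therefore constant in some run, and then it satisfies every clause.
Now apply Lemma~\ref{lem:tables}.
\end{proof}

\section{The Frobenius monoid problem}\label{sec:frob}

We translate a delay automaton first into a graph whose edges are labeled by words, and then into a list of words.
Everything before Subsection~\ref{subsec:frob-list} is shared with the factor universality problem.

\subsection{The graph construction}

The input is a delay automaton $\cD$ of type $(n,S,E)$ and two integers $h$ and $\alpha$.
We require that $h\ge16$ is a multiple of $4S$ with $\sqrt n\le h\le n$, and we put
\[ \ell=\lceil n/(h-1)\rceil+4,\qquad \tau=\lceil\log\ell\rceil+1,\qquad B=\ell+\tau+5=\O(n/h). \]
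We also require that $1\le\alpha\le\sigma^\ell/2$.

At most $\ell\sigma^{\ell-\tau}\le\sigma^\ell/2$ words of length $\ell$ contain $1^\tau$.
So we can choose a set $\Pi\subseteq\Sigma^\ell$ of $\alpha$ words avoiding $1^\tau$, with $0^\ell\in\Pi$.
Our \emph{blocks} are the following words of length $B$:
\[ A=\{\pi\,01^\tau0\,000 : \pi\in\Pi\},\qquad b=0^\ell\,01^\tau0\,100,\qquad \#=0^\ell\,01^\tau0\,010. \]
In a product of blocks, the \emph{marker} $1^\tau$ occurs only in the displayed places.
The last three letters of a block tell whether it is $b$, $\#$, or a member of $A$.
We treat blocks also as letters of a new alphabet, and we let $\Delta=A\cup\{b\}$.

Take a de Bruijn word of order $h+1$ over $A$.
It has $\alpha^{h+1}+h$ blocks, and no sequence of $h+1$ blocks occurs in it twice.
Let $W_1$ be its longest prefix whose number of blocks is $1$ modulo $h$, and let $W_0$ be $W_1$ without the last block.
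For $c\in\{0,1\}$, the number of blocks of $W_c$ is congruent to $c$ modulo $h$ and is at least $\max(h,\alpha^{h+1})+c$.
We encode binary words by
\[ \psi(c_1\cdots c_T)=b\,W_{c_1}\,b\,W_{c_2}\cdots b\,W_{c_T}\,b,\qquad \psi(\varepsilon)=b. \]
Thus $\psi(y)$ has more than $|y|\alpha^{h+1}$ blocks.
A word over $\Delta$ is \emph{well-formed} if it is a factor of some $\psi(y)$, and \emph{ill-formed} otherwise.

The vertices of our graph $\cM$ are the \emph{tracks} $0,\ldots,\ell$.
Four of them have names: the \emph{clock} $\tc=0$, the \emph{flag} $\tf=1$, the \emph{start} $\ts=2$, and the \emph{end} $\te=3$.
The others have a \emph{modulus}: $g_4=2S$, and $g_t=h$ for $t\ge5$.
Every state $p$ of $\cD$ gets a track $t(p)$ and an index $i(p)$.
\begin{itemize}
\item The control states are on track $4$, with the distinct indices $0,2,\ldots,2S-2$ and $i(d_n)=0$.
\item For $u<n$, we put $t(d_u)=5+\lfloor u/(h-1)\rfloor$ and $i(d_u)=u\bmod(h-1)$.
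\end{itemize}
In both cases $0\le i(p)\le g_{t(p)}-2$.
Let $j(p)=(-i(p))\bmod g_{t(p)}$.

The edges of $\cM$ are listed below.
An arrow labeled by a set of words denotes a \emph{family} of edges, one for each word.
\begin{enumerate}
\item[(M1)] $\tc\xrightarrow{\Delta}\tc$ and $\tf\xrightarrow{\Delta}\tf$; also $\tc\xrightarrow{x}\tf$ for every minimal ill-formed word $x$.
\item[(M2)] $t\xrightarrow{A^{g_t}}t$ for $4\le t\le\ell$.
\item[(M3)] $t(p)\xrightarrow{A^{i(p)+c}\,b\,A^{j(p')}}t(p')$ whenever $p'\in\delta(p,c)$.
\item[(M4)] $\ts\xrightarrow{bA^{j(p)}}t(p)$ for every initial state $p$;
$t(p)\xrightarrow{A^{i(p)+c}\,b}\te$ whenever $\delta(p,c)$ contains a final state;
and $\ts\xrightarrow{b}\te$ if $\cD$ accepts $\varepsilon$.
\end{enumerate}

\subsubsection{The mechanism}

While a path reads $W_c$, it stores a state of $\cD$ in its track and in its position modulo the modulus of that track.
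The word $W_1$ is one block longer than $W_0$, so reading it raises the index by one.
On the delay states, this shift is already the required action.
Except at the end of a track, the transitions $d_u\xrightarrow{1}d_{u+1}$ and $d_{u+1}\xrightarrow{0}d_{u+1}$ give the \emph{same} family of edges.
This is why the $n$ delay states cost only about $n$ families.

For $\alpha=1$, we have $A=\{a\}$ and $W_c=a^{h+c}$, and each of these families is a single edge.
This case will be extremal for the total length.
A larger $\alpha$ multiplies the number of edges and the length of the encodings by roughly the same factor $\alpha^h$.

\subsubsection{Correctness}

First, the shape of the encodings can be checked by short edges.

\begin{lemma}\label{lem:illformed}
A minimal ill-formed word is a single block or has the form $xyx'$, where $x,x'\in\Delta$ and $y$ is a product of at most $h$ blocks from $A$.
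\end{lemma}

\begin{proof}
Let $xyx'$ be minimal ill-formed, with $x,x'\in\Delta$.
Fix an occurrence of $xy$ in some $\psi(u)$ and of $yx'$ in some $\psi(u')$.
If $y$ contains $b$, select the same $b$ of $y$ in both words.
If $y\in A^*$ has more than $h$ blocks, then it occurs only once in $W_1$.
So both occurrences of $y$ are preceded by the same word from $bA^*$, and we select its $b$.
In either case, join the part of $\psi(u)$ up to the selected $b$ with the part of $\psi(u')$ after it.
The result is an encoding that contains $xyx'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:simulation}
A word over $\Delta$ labels a path from $\tc$ to $\tf$ in $\cM$ if and only if it is ill-formed.
A well-formed word labels a path from $\ts$ to $\te$ if and only if it equals $\psi(y)$ for a word $y$ accepted by $\cD$.
\end{lemma}

\begin{proof}
The first claim is immediate from (M1).

The label of a path from $\ts$ to $\te$ begins and ends with $b$.
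If it is well-formed, it is therefore some $\psi(c_1\cdots c_T)$.
The case $T=0$ is clear, so let $T\ge1$.
The edges (M3) and (M4) contain exactly one $b$, and the loops (M2) contain none.
We claim that, after the edge containing the $u$-th $b$, where $u\le T$, the path is on track $t(p)$ and has read $j(p)$ blocks of $W_{c_u}$, for some state $p$ that $\cD$ can reach by $c_1\cdots c_{u-1}$.
For $u=1$, this holds by (M4).

Suppose it holds for $u$, and write $c=c_u$ and $g=g_{t(p)}$.
After some loops, the path takes an edge (M3) or (M4) defined by a pair $(\tilde p,\tilde c)$ with $t(\tilde p)=t(p)$.
Since $g$ divides $h$, counting the blocks of $W_c$ gives $j(p)+i(\tilde p)+\tilde c\equiv c\pmod g$.
Both $i(\tilde p)+\tilde c$ and $i(p)+c$ lie in $[0,g-1]$, so they are equal.
Hence the pairs $(p,c)$ and $(\tilde p,\tilde c)$ coincide, or they are $(d_e,1)$ and $(d_{e+1},0)$ in some order, with $e+1<n$.
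In both cases $\delta(\tilde p,\tilde c)=\delta(p,c)$.
For $u<T$ this proves the claim for $u+1$, and for $u=T$ it shows that $\cD$ accepts $c_1\cdots c_T$.

Conversely, $j(p)+i(p)+c$ equals $c$ or $g+c$.
It is thus at most the number of blocks of $W_c$, and the difference is a multiple of $g$.
So the edges given by an accepting run can be joined by loops (M2) into the required path.
\end{proof}

\subsection{From paths to words}

Let $\cM'$ be a graph on the tracks whose labels are non-empty words over $C$, where $C=\Delta$ or $C=\Delta\cup\{\#\}$.
Assume that in an edge leaving a track other than $0$, any block from $A$ can be replaced by any other block from $A$, and the result is again an edge.
This will hold for both our variants of $\cM$.

For every edge $t\xrightarrow{x}t'$, delete the first $t$ letters of $x\in\Sigma^*$ and append, in all possible ways, the first $t'$ letters of a word from $\Pi$.
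Let $K(\cM')$ be the set of all the resulting words.
In a product of blocks, the \emph{phase} of a position is its residue modulo $B$.
The next lemma says that tracks become phases.

\begin{lemma}\label{lem:transfer}
Let $w=x_0\cdots x_{e-1}$, where $x_0,\ldots,x_{e-1}\in C$.
Every occurrence in $w$ of a word from $K(\cM')$ runs from a position $iB+t$ to a position $jB+t'$ such that $t\xrightarrow{x_i\cdots x_{j-1}}t'$ is an edge.
Conversely, for every such edge with $j<e$, we have $w[iB+t,jB+t']\in K(\cM')$.
\end{lemma}

\begin{proof}
Consider a word obtained from an edge $t\xrightarrow{x}t'$.
As $t\le\ell$, it contains the marker of the first block of $x$, so its occurrence starts at some position $iB+t$.
The later blocks of $x$ occur whole.
The first block of $x$ agrees with $x_i$ in the last $B-t$ letters.
So these two blocks are equal, or else $t\ne0$ and both belong to $A$, and then we use the assumption on $\cM'$.
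The converse holds because $x_j$ begins with a word from $\Pi$.
\end{proof}

It remains to deal with words that do not respect the blocks.
A word over $\Sigma$ is \emph{valid} if it is a factor of a word from $C^*$.
Whenever we speak of blocks or phases in a valid word, we refer to one fixed occurrence of it in a word from $C^*$.
Define the set of \emph{guard words}
\[ G=\{uav : u,v\text{ are valid},\ a\in\Sigma,\ uav\text{ is invalid},\ |uav|\le7B\}. \]

\begin{lemma}\label{lem:invalid}
Every invalid word of length at most $7B$ belongs to $G^*$.
Every minimal invalid word has length at most $2B+1$.
\end{lemma}

\begin{proof}
For the first claim, keep removing the shortest invalid prefix until the remainder is valid, and attach the remainder to the last removed piece.
All pieces belong to $G$.

For the second, let $ay$ and $ya'$ be valid, where $a,a'\in\Sigma$ and $|y|\ge2B$.
As a part of $ay$, the word $y$ contains a whole block.
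Because of the marker, the same part of $y$ is a block of $ya'$.
Joining the two products of blocks at this block shows that $aya'$ is valid.
\end{proof}

Given $L$ and an infinite word $z$, a position $j$ is a \emph{cut} if $z[0,j]\in L^*$.
The guard words turn the first violation of the block structure into a long interval of cuts.

\begin{lemma}\label{lem:guard}
Let $G\subseteq L$, let $i$ be a cut of $z$, and let $j$ be least such that $z[i,j]$ is invalid.
Suppose that every whole block of $z[i,j-1]$ contains a cut, possibly at one of its ends.
Then $j,j+1,\ldots,j+2B$ are cuts.
\end{lemma}

\begin{proof}
It suffices to find a cut $p\ge j-5B$ with $z[p,j]$ invalid, since then $z[p,j']\in G^*$ for $j\le j'\le j+2B$ by Lemma~\ref{lem:invalid}.
If $j-i\le5B$, take $p=i$.
Otherwise, the interval $[j-5B,j-3B]$ contains a whole block, and hence a cut $p$.
A minimal invalid factor of $z[i,j]$ must end at $j$ and has length at most $2B+1$, so it lies within $z[p,j]$.
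\end{proof}

\subsection{List of words}\label{subsec:frob-list}

Let $C=\Delta$.
Obtain $\cM_1$ from $\cM$ by letting the edges that leave $\ts$ leave $\tc=0$ instead, and the edges that enter $\te$ enter $\tf=1$ instead.
Let $H_0$ consist of the words formed by a proper suffix of a block followed by a block.
Let $H_1$ consist of the words formed by a block without its first letter followed by a proper prefix of a block.
Here the blocks are from $C$, and the suffix or prefix may be empty.
Our list is
\[ L_1=K(\cM_1)\cup G\cup H_0\cup H_1. \]
In a valid word, the marker forces every occurrence of a word from $H_0$ to end in phase $0$, and every occurrence of a word from $H_1$ to start in phase $1$.
Moreover,
\begin{equation}\label{eq:flood}
\text{a valid factor that starts in phase $1$ and has length at least $B-1$ belongs to $H_1^*$.}
\end{equation}
Indeed, it splits into pieces of length $B$ and a last piece of length between $B-1$ and $2B-2$.

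\begin{theorem}\label{thm:frob}
$L_1^*$ is cofinite if and only if the language of $\cD$ is unavoidable.
If a word $y$ avoids this language, then $L_1^*$ omits a word longer than $|y|\alpha^{h+1}$.
\end{theorem}

\begin{proof}
Let $y$ avoid the language of $\cD$, and suppose that $\psi(y)0$ has a factorization over $L_1$.
This word is a prefix of $\psi(y)b$, so it is valid and no piece is a guard word.
The factorization starts in phase $0$ and ends in phase $1$.
Consider its first boundary in phase $1$ and the last earlier boundary in phase $0$.
No piece between them belongs to $H_0$ or $H_1$.
By Lemma~\ref{lem:transfer}, a factor of $\psi(y)$ labels a path from $0$ to $1$ in $\cM_1$ that visits neither track in between.
This factor is well-formed, so the path comes from a path from $\ts$ to $\te$ in $\cM$.
By Lemma~\ref{lem:simulation}, the factor is $\psi(y')$ with $y'$ accepted.
But then $y'$ is a factor of $y$, a contradiction.
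Hence $\psi(y)0\notin L_1^*$, which proves the second statement and one direction of the first.

Now let the language of $\cD$ be unavoidable.
Then there is a number $\Lambda$ such that every product of $\Lambda$ blocks is ill-formed or has a factor $\psi(y')$ with $y'$ accepted.
By Lemma~\ref{lem:simulation} and the loops (M1), every such product labels a path from $0$ to $1$ in $\cM_1$.
We show that every word $w$ with $|w|\ge(\Lambda+3)B$ belongs to $L_1^*$.

Put $z=w111\cdots$ and $i_0=0$, and let $i_{e+1}$ be least such that $z[i_e,i_{e+1}]$ is invalid.
These positions exist because $1^{\tau+1}$ is invalid.
In the valid word $z[0,i_1-1]$, the words from $H_0$ make the right end of every whole block a cut.
By Lemma~\ref{lem:guard}, the positions $i_1,\ldots,i_1+2B$ are cuts.
Whenever $i_e,\ldots,i_e+2B$ are cuts, \eqref{eq:flood} shows that all positions from $i_e$ to $i_{e+1}-1$ are cuts, and then Lemma~\ref{lem:guard} shows that $i_{e+1},\ldots,i_{e+1}+2B$ are cuts.
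By induction, every position from $i_1$ on is a cut.
So we are done if $|w|\ge i_1$.

Otherwise, $w$ is valid.
Let $p<2B$ be the right end of its first whole block, which is a cut.
The next $\Lambda$ blocks label a path from $0$ to $1$, so $p+\Lambda B+1$ is a cut by Lemma~\ref{lem:transfer}.
It has phase $1$, and $w\in L_1^*$ follows from \eqref{eq:flood}.
\end{proof}

\begin{lemma}\label{lem:size}
We have
\[ \norm{L_1}_\infty\le(h+3)B=n+\O(h\log n),\qquad |L_1|\le\alpha^{h+3}\bigl(n+\O(h+E+B^4)\bigr). \]
If $\alpha=1$, then $L_1$ can be constructed in polynomial time and
\[ \norm{L_1}_1\le n^2+\O(nh\log n+ESB+B^5). \]
\end{lemma}

\begin{proof}
Consider a family (M3) with $p$ a delay state.
Either $j(p')=0$, or $p'$ is on the same track and $i(p')=i(p)+c$.
So its labels have at most $h+1$ blocks.
As in the proof of Lemma~\ref{lem:simulation}, the family is determined by $t(p)$ and $i(p)+c$, so at most $h$ such families leave each track.
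Together with (M2) and (M4), this gives at most $\ell(h+1)+\O(S)=n+\O(h)$ families, all with labels of at most $h+1$ blocks.
There are at most $E$ further families (M3), with $p$ a control state.
Since $j(d_0)=0$, their labels have at most $4S\le h$ blocks.
Each of the families counted so far has at most $\alpha^h$ edges.
By Lemma~\ref{lem:illformed}, there are $\O(h\alpha^{h+2})$ edges (M1), with labels of at most $h+2$ blocks.
An edge with $e$ blocks gives at most $\alpha$ words, of length at most $(e+1)B$.

A valid word of length at most $7B$ is a factor of a product of eight blocks, so there are $\O(B^2\alpha^8)$ of them.
Hence $G\cup H_0\cup H_1$ has $\O(B^4\alpha^{16})$ words, all of length at most $7B$.
The first two bounds follow, as $h\ge16$.

For $\alpha=1$, the list consists of at most $n+\O(h)$ words of length at most $n+\O(h\log n)$, at most $E$ words of length $\O(SB)$, and $\O(B^4)$ words of length $\O(B)$.
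All of them can be enumerated directly from the definitions and Lemma~\ref{lem:illformed}.
\end{proof}

\section{The factor universality problem}\label{sec:fu}

We keep the notation of Section~\ref{sec:frob}.
This time a word rejected by $\cD$, enclosed between blocks $\#$, should stop all paths.

\subsection{The graph construction}

Let $C=\Delta\cup\{\#\}$.
Obtain $\cM_2$ from $\cM$ by adding the edges
\[ \ts\xrightarrow{A}\tf,\qquad \tc\xrightarrow{A}\te,\qquad t\xrightarrow{\#}t'\quad\text{for }t\in\{\tf,\te,\ts\},\ t'\in\{\tc,\ts\}. \]

\begin{lemma}\label{lem:fu-graph}
If $\cD$ rejects $y$, then $\#\psi(y)\#$ is not a factor of the label of any path in $\cM_2$.
If $\cD$ accepts all words shorter than $T$, then every word over $C$ with at most $T\alpha^{h+1}$ blocks labels a path in $\cM_2$.
\end{lemma}

\begin{proof}
Consider the paths from $\{\tc,\ts\}$ to $\{\tf,\te,\ts\}$ that do not use $\#$.
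Those from $\tc$ to $\tf$ read the ill-formed words, those from $\ts$ to $\tf$ read $A\Delta^*$, and those from $\tc$ to $\te$ read $\Delta^*A$.
The only one that ends in $\ts$ is empty.
The words over $\Delta$ not yet covered are exactly the words $\psi(y)$.
By Lemma~\ref{lem:simulation}, such a word labels a path from $\ts$ to $\te$ if and only if $y$ is accepted.
So the paths under consideration read all words over $\Delta$ except the encodings of rejected words.

The block $\#$ occurs only as the entire label of an edge from $\{\tf,\te,\ts\}$ to $\{\tc,\ts\}$, and all these edges are present.
The first claim follows.
For the second, split the word at its blocks $\#$.
Every piece is too short to encode a rejected word, and the paths for the pieces can be joined by edges labeled $\#$.
\end{proof}

\subsection{List of words}

Our list is $L_2=K(\cM_2)\cup G$, where validity and $G$ now refer to the enlarged set $C$.
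We have added a constant number of families with one-block labels, and still $|C|\le3\alpha$.
Therefore \emph{Lemma~\ref{lem:size} holds for $L_2$ as well}.

\begin{theorem}\label{thm:fu}
$L_2$ is complete if and only if $\cD$ accepts all words.
If $\cD$ accepts all words shorter than $T$, then all words of length at most $T\alpha^{h+1}$ are completable.
\end{theorem}

\begin{proof}
Let $\cD$ reject $y$, and suppose that $w=\#^{h+5}\psi(y)\#^{h+5}$ occurs in a product of words from $L_2$.
The pieces lying inside $w$ cover all of it except at most $(h+3)B$ letters at each end.
They are valid, so they belong to $K(\cM_2)$.
By Lemma~\ref{lem:transfer}, they give a path whose label contains $\#\psi(y)\#$.
This contradicts Lemma~\ref{lem:fu-graph}, so $L_2$ is not complete.

It remains to prove the second statement, which also gives the other direction of the first.
Let $|w|\le T\alpha^{h+1}$ and $z=1^{\tau+1}w111\cdots$.
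Call a position $i$ of $z$ \emph{full} if $i,\ldots,i+2B$ are all cuts.
By Lemma~\ref{lem:invalid}, position $\tau+1$ is full.

Let $i$ be full, and let $j$ be least such that $z[i,j]$ is invalid.
Let $x_0,x_1,\ldots$ be the whole blocks of $z[i,j-1]$, if there are any, and let $p<i+B$ be the position where $x_0$ starts.
Each block contains a letter $0$, so there are at most $|w|$ of them.
For each block $x_e$, Lemma~\ref{lem:fu-graph} gives a path labeled $x_0\cdots x_{e-1}$, say from $t$ to $t'$.
As $i$ is full, $p+t$ is a cut.
By Lemma~\ref{lem:transfer}, so is $p+eB+t'$, which lies in $x_e$.
Lemma~\ref{lem:guard} now shows that $j$ is full.
Thus $z$ has infinitely many cuts, and $w$ is completable.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $q$ be large and $n=q^2+q-1$, and take the automata of Proposition~\ref{pro:counters}, for which $S,E=\O(\sqrt n)$.
If $\lambda=\om$, let $L$ be the list $L_1$ built from $\cD_1$.
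If $\lambda=\inc$, let $L$ be the list $L_2$ built from $\cD_2$.
For all admissible $h$ and $\alpha$, Theorems~\ref{thm:frob} and~\ref{thm:fu} give
\begin{equation}\label{eq:lower}
\lambda(L)\ge2^{q^2}\alpha^{h+1}=2^{n-\O(\sqrt n)}\alpha^{h+1}.
\end{equation}
Note that consecutive available values of $n$ differ by $\O(\sqrt n)$.

\subsection{The total length}

\begin{theorem}\label{thm:lower-N}
For $\lambda\in\{\om,\inc\}$ and $N\ge2$, there is a set $L$ with $\norm{L}_1\le N$ and $\lambda(L)\ge2^{\sqrt N-\O(N^{1/3}\log N)}$.
\end{theorem}

\begin{proof}
We may assume that $N$ is large.
Let $\alpha=1$, and let $h$ be the least multiple of $4S$ with $h\ge n^{2/3}$.
Then $h=\O(n^{2/3})$ and $B=\O(n^{1/3})$.
Lemma~\ref{lem:size} gives $\norm{L}_1\le n^2+\O(n^{5/3}\log n)$, so $\sqrt{\norm{L}_1}\le n+\O(n^{2/3}\log n)$.
We can therefore have $\norm{L}_1\le N$ with $n=\sqrt N-\O(N^{1/3}\log N)$, and \eqref{eq:lower} applies.
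\end{proof}

\subsection{The maximum length and the number of words}

\begin{theorem}\label{thm:lower-mk}
For $\lambda\in\{\om,\inc\}$, $k\ge2$, and $1\le m\le\sigma^k$, there is a set $L$ with $|L|\le m$, $\norm{L}_\infty\le k$, and $\lambda(L)\ge m\cdot2^{\min(m,k)-\O(k^{4/5}\log k)}$.
\end{theorem}

\begin{proof}
Let $\mu=\min(m,k)$, and note that $\mu\le m\le\sigma^\mu$.
The claim is trivial for bounded $\mu$, so let $\mu$ be large.
Let $h$ be the least multiple of $4S$ with $h\ge n^{4/5}$.
Then both $h$ and $B^4$ are $\O(n^{4/5})$.
By Lemma~\ref{lem:size}, we can choose $n=\mu-\O(\mu^{4/5}\log\mu)$ so that, for every admissible $\alpha$,
\[ \norm{L}_\infty\le\mu\qquad\text{and}\qquad|L|\le\alpha^{h+3}\mu. \]
Take the largest integer $\alpha\ge1$ with $\alpha\le\sigma^\ell/2$ and $\alpha^{h+3}\mu\le m$.
Then $2\alpha$ violates one of these two conditions.
If it violates the first, then
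\[ \alpha^{h+1}\ge\sigma^{\ell h}4^{-h}\ge\sigma^n4^{-h}\ge m\,\sigma^{n-\mu}4^{-h}. \]
If it violates the second, then $\alpha^{h+1}\ge m/(\mu2^{h+3}\sigma^{2\ell})$.
In both cases $\alpha^{h+1}\ge m\cdot2^{-\O(\mu^{4/5}\log\mu)}$, and \eqref{eq:lower} applies.
\end{proof}

\subsection{The running time}

We use the sparsification lemma \cite{IPZ}.
For all $\kappa$ and $\eta>0$, there is a constant $c$ such that a $\kappa$-CNF formula with $v$ variables can be rewritten, in time $2^{\eta v}v^{\O(1)}$, as a disjunction of at most $2^{\eta v}$ formulas in $\kappa$-CNF, each on the same variables and with at most $cv$ clauses.

\begin{theorem}\label{thm:seth}
If Problem~\ref{pbm:frob} or Problem~\ref{pbm:fu} can be solved in time $\O(2^{(1-\epsilon)\sqrt N})$ for some $0<\epsilon<1$, then SETH is false.
\end{theorem}

\begin{proof}
Fix $\kappa$, and sparsify the given formula with $\eta=\epsilon/2$.
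To each resulting formula, apply Proposition~\ref{pro:sat} and then Theorem~\ref{thm:frob} or Theorem~\ref{thm:fu}.
Use $\alpha=1$ and the least multiple $h$ of $4S$ with $h\ge n^{2/3}$.
Here $n=v+\O(\sqrt v)$ and $ESB=\O(n^{11/6}\log^3n)$.
By Lemma~\ref{lem:size}, the list has total length at most $(1+o(1))v^2$.
It is a negative instance exactly when its formula is satisfiable.
So, for every $\kappa$, satisfiability is decided in time $2^{(1-\epsilon/2+o(1))v}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, $N=\norm{L}_1\ge2$, $k=\norm{L}_\infty$, and $m=|L|$.

Let $P$ be the set of proper prefixes of the words in $L$, so that $|P|\le N$.
The \emph{prefix automaton} has the states $P$, a transition $u\xrightarrow{a}ua$ whenever $ua\in P$, and a transition $u\xrightarrow{a}\varepsilon$ whenever $ua\in L$.
A word $w$ belongs to $L^*$ if and only if $\varepsilon\in\delta(\{\varepsilon\},w)$.
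Since every state lies on a cycle through $\varepsilon$, the word $w$ is incompletable if and only if $\delta(P,w)=\emptyset$.
We show that the subset construction reaches few sets.

\begin{theorem}\label{thm:subsets}
For every $I\subseteq P$, the number of distinct sets $\delta(I,w)$, where $w\in\Sigma^*$, is at most
\[ 2^{\min(m,\sqrt N)}\cdot N^{\O(\min(m,N^{1/3}))}. \]
\end{theorem}

The plan is to find a position of $w$ through which little information passes, and after which $w$ is periodic except for a short suffix.
The first factor of the bound pays for this position, and the second for the periodic part.

\subsection{Crowded positions}

An \emph{occurrence} in $w$ is a pair $(i,j)$ with $w[i,j]\in L$.
It \emph{crosses} a position $c$ if $i<c\le j$.
A position is \emph{crowded} if two occurrences of the same word cross it.
Position $0$ is never crowded.

If $(i,j)$ and $(i+d,j+d)$ are occurrences of the same word, where $d>0$ and $i+d\le c\le j$, then
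\begin{equation}\label{eq:square}
w[c-d,c]=w[c,c+d],
\end{equation}
because the left side lies in the first occurrence and the right side is the corresponding part of the second.

We need two facts from \cite[Chapters~5 and~8]{Lothaire}.
First, every primitive word has a conjugate that is \emph{unbordered}, meaning that no non-empty proper prefix of it is also its suffix.
The second is the \emph{critical factorization theorem}.
If $|y|\ge2$ and $p$ is the least period of $y$, then $y=y'y''$ with non-empty $y',y''$ such that the following holds.
Whenever $v$ is non-empty, one of $v,y'$ is a suffix of the other, and one of $v,y''$ is a prefix of the other, we have $|v|\ge p$.

Consider the squares $vv$, where $v$ is a factor of a word in $L$.
Let $R$ be the set of unbordered conjugates of their non-empty factors of length at most $k$.
Then $|R|=N^{\O(1)}$.

\begin{lemma}\label{lem:crowded}
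If the positions $c+1,\ldots,e$ of $w$ are all crowded, then $y=w[c,e]$ is a factor of a power of a word from $R$.
\end{lemma}

\begin{proof}
If $|y|\le1$, then $y$ is empty or is a letter of a word from $L$, and the claim is clear.
Otherwise, let $p$ be the least period of $y$, and take a critical factorization of $y$.
Its position is crowded.
By \eqref{eq:square}, it is the center of a square $vv$ in $w$, where $v$ is a non-empty factor of a word in $L$.
Hence $p\le|v|\le k$.
The square overlaps $y$ in at least $\min(|y|,|v|)\ge p$ letters, so the two share a factor $r_0$ of length $p$.
The word $y$ is a factor of a power of $r_0$, and $r_0$ is primitive by the minimality of $p$.
An unbordered conjugate of $r_0$ is the required word.
\end{proof}

\subsection{Periodic parts}

For $r\in R$, consider the relation $\rho_r=\{(u,u') : u'\in\delta(u,r)\}$ as a directed graph on $P$.
We use a classical fact \cite{Schwarz,DSDM}.
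The powers of a relation on at most $N$ elements are periodic from the exponent $(N-1)^2+1$ on.
The period is the least common multiple, over the strongly connected components containing a cycle, of the greatest common divisor of the cycle lengths in the component.

\begin{lemma}\label{lem:powers}
The relation $\rho_r$ has $N^{\O(\min(m,N^{1/3}))}$ distinct powers.
\end{lemma}

\begin{proof}
Let $p=|r|$, and call a state \emph{cyclic} if it lies on a cycle of $\rho_r$.
At a cyclic state $u$, the prefix automaton has closed paths labeled by arbitrarily high powers of $r$.
Hence $u$ is a suffix of a power of $r$.
Following such a path to its next visit to $\varepsilon$, we also find a word $x_u=uv\in L$ in which $v$ is a prefix of a power of $r$.
We make two observations about cyclic states $u$ and $u'$.

\emph{If $|u|\equiv|u'|\pmod p$, then $u$ and $u'$ are in the same component.}
Take a long closed path at $u$ as above and remove its last $|u|$ transitions, so that it ends in $\varepsilon$.
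Then append the path from $\varepsilon$ to $u'$ labeled $u'$.
The new label is again a power of $r$.
The same works with $u$ and $u'$ exchanged.

\emph{If $x_u=x_{u'}$, then $|u|\equiv|u'|\pmod p$.}
Let $d=|u|-|u'|>0$.
In a high power of $r$, the word $x_u$ occurs starting $|u|$ letters and starting $|u'|$ letters before a central boundary between copies of $r$.
By \eqref{eq:square}, the $d$ letters before this boundary equal the $d$ letters after it.
The former begin with the suffix of $r$ of length $d\bmod p$, and the latter with the prefix of that length.
As $r$ is unbordered, $p$ divides $d$.

So at most $\min(p,m)$ components contain a cycle.
Next we count the cyclic states.
They have distinct lengths, so at most $\sqrt N+1$ of them have length at most $\sqrt N$.
For each of the others, $x_u$ is one of at most $\sqrt N$ words of $L$ longer than $\sqrt N$.
By the second observation, a word $x$ equals $x_u$ for at most $|x|/p+1$ states $u$.
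In total, there are at most $2\sqrt N+1+N/p$ cyclic states.

Choose one simple cycle in every component that has one, and suppose that these cycles have $s$ distinct lengths.
The period divides the product of the $s$ lengths, so it is at most $N^s$.
We have $s\le\min(p,m)$.
The cycles are disjoint, so for $s\ge1$ we get
\[ s^2/2\le2\sqrt N+1+N/p\le2\sqrt N+1+N/s. \]
Thus $s=\O(N^{1/3})$, and there are at most $N^2+N^s$ distinct powers.
\end{proof}

\subsection{Reachable subsets}

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
Only $\O(N^2)$ words are factors of words from $L$, so assume that $w$ is not one of them.
Then every path labeled $w$ visits $\varepsilon$.
In this proof, a position $j$ of $w$ is a \emph{cut} if $\varepsilon\in\delta(I,w[0,j])$.
It is an \emph{entry} if some path from $I$ labeled $w[0,j]$ visits $\varepsilon$ at its end and nowhere earlier.

Let $z$ be the longest suffix of $w$ that belongs to $P$, and let $e=|w|-|z|$.
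Let $c\le e$ be the largest position that is not crowded, and put $y=w[c,e]$.
Let $J$ consist of the entries $j\ge c$ and of the ends $j$ of the occurrences $(i,j)$ that cross $c$ and start at a cut.
All members of $J$ are cuts and lie in $[c,c+k]$.

On every path from $I$ labeled $w$, the last visit to $\varepsilon$ is at a position at least $e$.
So the path has a first visit to $\varepsilon$ at a position $j\ge c$.
Either $j$ is an entry, or the preceding visit gives an occurrence that crosses $c$ and starts at a cut.
Thus $j\in J$, and
\begin{equation}\label{eq:restart}
\delta(I,w)=\bigcup_{j\in J}\delta(\{\varepsilon\},w[j,|w|]).
\end{equation}

We count the possibilities for the shifted set $J-c$.
The entries are at most $k$ and are determined by the longest prefix of $w$ that is a suffix of a word in $L$.
Their contribution to $J-c$ is determined by this prefix and by $\min(c,k+1)$, which leaves $N^{\O(1)}$ possibilities.

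Regard the occurrences $(i,j)$ crossing $c$ as the edges $(i-c,j-c)$ of a bipartite graph, with the starts on the left and the ends on the right.
This graph is determined by two words: the longest suffix of $w[0,c]$ that is a prefix of a word in $L$, and the longest prefix of $w[c,|w|]$ that is a suffix of a word in $L$.
So there are at most $(N+1)^2$ possible graphs.
Consider a matching with $\nu$ edges.
Its starts are distinct negative integers and its ends are distinct non-negative integers.
Hence the lengths of its occurrences add up to at least
\[ (1+\cdots+\nu)+(0+\cdots+(\nu-1))=\nu^2. \]
Since $c$ is not crowded, these are occurrences of distinct words.
Therefore $\nu\le\min(m,\sqrt N)$.
By K\H{o}nig's theorem, the graph has a vertex cover with at most $\min(m,\sqrt N)$ vertices; fix one for each graph.

The remaining part of $J-c$ is the neighborhood of a set $F$ of left vertices.
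This neighborhood is determined by one bit for each vertex of the cover: for a left vertex, whether it is in $F$, and for a right vertex, whether it has a neighbor in $F$.
Indeed, a right vertex outside the cover has all its neighbors in the cover.
Altogether, there are at most $2^{\min(m,\sqrt N)}N^{\O(1)}$ possibilities for $J-c$.

By Lemma~\ref{lem:crowded}, $y$ is a factor of a power of some $r\in R$.
If $|y|\le2k$, then there are $N^{\O(1)}$ possibilities for $yz$, and \eqref{eq:restart} determines $\delta(I,w)$ from $J-c$ and $yz$.
Otherwise, write $y=y_1r^ty_2$, where $k\le|y_1|<2k$ and $y_2$ is a proper prefix of $r$.
There are $N^{\O(1)}$ possibilities for $(r,y_1,y_2,z)$.
All positions in $J$ fall within $y_1$, so the set
\[ I'=\bigcup_{j\in J}\delta(\{\varepsilon\},w[j,c+|y_1|]) \]
is determined by $J-c$ and $y_1$.
By \eqref{eq:restart}, we have $\delta(I,w)=\delta(I',r^ty_2z)$.
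This depends on $t$ only through the relation $\rho_r^t$, and Lemma~\ref{lem:powers} completes the count.
\end{proof}

With $I=\{\varepsilon\}$, the theorem shows that $L^*$ has a DFA with $2^{\sqrt N+\O(N^{1/3}\log N)}$ states.
The sets from \cite{KSX} have total length $t^2+t+1$ and need at least $2^{t-2}$ states, so their exponent is asymptotically optimal.

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
The lower bounds are Theorems~\ref{thm:lower-N} and~\ref{thm:lower-mk}, with $m=\sigma^k$ for \eqref{eq:k}.

The prefixes of a shortest incompletable word lead from $P$ to distinct subsets, since otherwise the word could be shortened.
If $L^*$ is cofinite, then the prefixes of an omitted word lead from $\{\varepsilon\}$ to distinct subsets, since otherwise pumping would give infinitely many omitted words.
So the bound of Theorem~\ref{thm:subsets} applies to $\lambda(L)$.
This proves \eqref{eq:N}.
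It also proves \eqref{eq:mk} for $m\le k$, where $N\le k^2$ and the bound is at most $2^{m+\O(k^{2/3}\log k)}$.

For the remaining cases, we repeat the argument of \cite{KSX,MS}.
After at least $k$ letters, all states in a reached subset are suffixes of the longest one.
There are at most $1+N2^k$ such subsets, so $\lambda(L)=\O(k|L|2^k)$.
This gives \eqref{eq:mk} for $m\ge k$, and it gives \eqref{eq:k} because $|L|\le2\sigma^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Build the graph of the subsets reachable from $P$ or from $\{\varepsilon\}$, spending time polynomial in $N$ on each subset.
The set $L$ is complete if and only if $\emptyset$ is not reachable from $P$.
The language $L^*$ is cofinite if and only if no cycle reachable from $\{\varepsilon\}$ leads to a subset without $\varepsilon$.
Both conditions can be checked in time linear in the size of the graph, so Theorem~\ref{thm:subsets} gives both time bounds.
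The conditional lower bound is Theorem~\ref{thm:seth}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC}
R.~Chandelkar and S.~S. Chadha.
Quadratic bounds for uncompletable words and matrix mortality.
arXiv:2609.30817, 2026.

\bibitem{DSDM}
B.~De~Schutter and B.~De~Moor.
On the sequence of consecutive powers of a matrix in a Boolean algebra.
\emph{SIAM J. Matrix Anal. Appl.}, 21:328--354, 1999.

\bibitem{GP}
V.~V. Gusev and E.~V. Pribavkina.
On non-complete sets and Restivo's conjecture.
In \emph{DLT 2011}, LNCS 6795, pages 239--250. Springer, 2011.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.}, 62:367--375, 2001.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{KSX}
J.-Y. Kao, J.~Shallit, and Z.~Xu.
The Frobenius problem in a free monoid.
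In \emph{STACS 2008}, pages 421--432, 2008. arXiv:0708.3224.

\bibitem{KM}
S.~Kiefer and C.~Mascle.
On nonnegative integer matrices and short killing words.
arXiv:1808.00940.

\bibitem{Lothaire}
M.~Lothaire.
\emph{Combinatorics on Words}.
Addison-Wesley, 1983.

\bibitem{MeyerStockmeyer}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires exponential space.
In \emph{13th Annual Symposium on Switching and Automata Theory}, pages 125--129, 1972.

\bibitem{MS}
M.~Mika and M.~Szyku{\l}a.
The Frobenius and factor universality problems of the Kleene star of a finite set of words.
\emph{J. ACM}, 68(3), 2021. arXiv:1902.06702.

\bibitem{Restivo}
A.~Restivo.
Some remarks on complete subsets of a free monoid.
\emph{Quaderni de ``La Ricerca Scientifica''}, 109:19--25, 1981.

\bibitem{Ryzhikov}
A.~Ryzhikov.
On shortest products for nonnegative matrix mortality.
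arXiv:2405.19622, 2024.

\bibitem{Schwarz}
\v{S}.~Schwarz.
On a sharp estimation in the theory of binary relations on a finite set.
\emph{Czechoslovak Math. J.}, 20:703--714, 1970.

\bibitem{Xu}
Z.~Xu.
\emph{The Frobenius Problem in a Free Monoid}.
PhD thesis, University of Waterloo, 2009.

\end{thebibliography}

\end{document}
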